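# Most probably intersecting families of positive density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Sudakov studied the $k$-uniform families of a given size whose random subfamilies are most likely to be intersecting. We strengthen their results in three ways. For graphs, we prove their conjecture on the lexicographic graph. For hypergraphs, we remove the exceptional case from their structure theorem and extend it from $n\ge n_0(k,\ell)$ to $n\ge Ck^2\ell$; this also improves the best known range for minimising disjoint pairs. Finally, for fixed $k\ge3$ we determine the optimal family exactly for a positive proportion of all sizes and every retention probability $p$, and for almost all sizes when $pn\to\infty$.

## 1. Introduction

Let $\mathcal F\subseteq\binom{[n]}k$ have $m$ members, and let $I_t(\mathcal F)$ be the number of its intersecting subfamilies of size $t$. If each member is kept independently with probability $p\in(0,1)$, the result is intersecting with probability
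$$P_p(\mathcal F)=\sum_t I_t(\mathcal F)\,p^t(1-p)^{m-t}.$$
We call $\mathcal F$ *$p$-optimal* if it maximises $P_p$ for the given $n,k,m$. The problem of finding such families goes back to Katona, Katona and Katona [10].

In the lexicographic order, $A<B$ if $\min(A\triangle B)\in A$. Let $\mathcal L(m)$ consist of the first $m$ sets of $\binom{[n]}k$. Put
$$D=\binom{n-1}{k-1},\qquad E=\binom{n-2}{k-2},\qquad M_\ell=\binom nk-\binom{n-\ell}k .$$
A vertex of degree $D$ is *full*, and the sets through it form a *full star*. A union of $\ell$ full stars has size $M_\ell$.

### Previous results

For $n\ge 2k$, the family $\mathcal L(m)$ is $p$-optimal when $m\le D+1$ [10]. For every $m$, some $p$-optimal family is shifted [12]. The strongest results we know of are those of Das and Sudakov [6].

* **(DS1)** If $k=2$, $n\ge32\ell$ and $m\le M_\ell$, then $\mathcal L(m)$ is $p$-optimal for all $p$. This covers edge densities up to about $1/17$. They conjectured that the result extends to $m\le\frac12\binom n2-\frac n2$. They also suggested that if the graph $\mathcal L(m)$ maximises $I_s$, then it maximises $I_t$ for all $t\ge s$.
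* **(DS2)** If $n\ge n_0(k,\ell)$, $M_\ell\le m\le M_{\ell+1}$ and $2\le t\le D$, then a maximiser of $I_t$ either contains $\ell$ full stars or consists of $\ell+1$ almost-full stars.
* **(DS3)** If $n\ge n_0(k,\ell)$ and $M_\ell\le m\le M_\ell+n-\ell-k+1$, then $\mathcal L(m)$ is $p$-optimal for all $p$.

Maximising $I_2$ is the same as minimising the number of disjoint pairs. For graphs this was done by Ahlswede and Katona [2], with a complete classification in [1]. In particular, $\mathcal L(m)$ maximises $I_2$ when $m\le\frac12\binom n2-\frac n2$. Reiher and Wagner [11] determined the maximum number of $t$-edge stars asymptotically for fixed $t$.

For general $k$ and $m\le M_\ell$, the family $\mathcal L(m)$ maximises $I_2$ if $n>108(k^3\ell+k^2\ell^2)$, by Das, Gan and Sudakov [5]. It also does so if $n\ge Ck^2\ell^3$, by Balogh, Das, Liu, Sharifzadeh and Tran [4]. See [13] for recent work on related problems.

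### New results

**Theorem 1.** Let $k=2$, and let $n$ and $m$ be arbitrary.

(a) If $\mathcal L(m)$ maximises $I_s$ for some $s\ge2$, then it maximises $I_t$ for all $t\ge s$.

(b) $\mathcal L(m)$ is $p$-optimal for all $p$ if and only if it maximises $I_2$. In particular, this holds for $m\le\frac12\binom n2-\frac n2$.

(c) If $\mathcal L(m)$ is $p$-optimal, then it is $p'$-optimal for all $p'\in(p,1)$.

This confirms both predictions in (DS1) and gives the exact range in which its conclusion holds.

**Theorem 2.** There is an absolute constant $C$ with the following property. Let $k\ge2$, $\ell\ge1$, $n\ge Ck^2\ell$ and $M_\ell\le m\le M_{\ell+1}$. Suppose that $\mathcal F$ has size $m$ and contains fewer than $\ell$ full stars. Then there is a family $\mathcal F^*$ of size $m$, containing $\ell$ full stars, such that $I_t(\mathcal F^*)\ge I_t(\mathcal F)$ for all $t$, with strict inequality for $3\le t\le D$. Consequently:

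(a) every $p$-optimal family, and every maximiser of $I_t$ with $3\le t\le D$, contains $\ell$ full stars;

(b) $\mathcal L(m)$ minimises the number of disjoint pairs.

Thus the second alternative of (DS2) never occurs for $t\ge3$, and $\ell$ may be linear in $n$. Part (b) improves the ranges in both [4] and [5], up to the absolute constant.

For the exact results, let $\{a_1<\dots<a_k\}$ be the last member of $\mathcal L(m)$, and put $a_0=0$ and $a_{k+1}=n+1$. Uniqueness is always up to isomorphism.

**Theorem 3.** For every $k\ge3$ there is $C=C(k)$ such that the following holds. If
$$a_1\le n/C\qquad\text{and}\qquad C\le a_{i+1}-a_i\le a_1/C\quad(1\le i<k),$$
then $\mathcal L(m)$ maximises $I_t$ for every $t$ and is the unique $p$-optimal family for every $p$.

These conditions hold for $\Omega_k(n^k)$ values of $m$, a positive proportion of all sizes. The windows in (DS3), which concern different sizes, contain only $O(n^2)$ values in total.

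**Theorem 4.** For every $k\ge3$ there is $C=C(k)$ such that, for $n\ge C$, the family $\mathcal L(m)$ is the unique $p$-optimal family in each of the following cases:

(a) $p\ge1/2$ and $m\ge M_{k+1}$;

(b) $a_{i+1}-a_i\ge C/p$ for all $0\le i\le k$.

Condition (b) holds for all but an $O_k(1/(pn))$ proportion of the sizes $m$. So the problem is solved for almost all $m$ whenever $pn\to\infty$. The next result shows that this condition is sharp for the optimality of $\mathcal L(m)$. It also shows that Theorem 3 cannot be extended to almost all $m$.

**Proposition 5.** Fix $k\ge3$ and $\gamma>0$, and let $p=\gamma/n$. Then $\mathcal L(m)$ fails to be $p$-optimal for $\Omega_{k,\gamma}(n^k)$ values of $m$.

The proofs of Theorems 2 and 3 build on the outline of [5, 6]: find a vertex of large degree, deduce that there is a small cover, and move sets within it.

## 2. Preliminaries

We often use
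$$\binom ar\le\Big(\frac ab\Big)^r\binom br\qquad\text{for integers }0\le a\le b,\ b\ge1,\ r\ge1. \tag{1}$$
The degree of $v$ is $d_v$. Any two vertices lie together in exactly $E$ of the $k$-sets. We write $\mathcal S_X$ for the family of all $k$-sets meeting $X$.

We use the following published results.

* For $n>2k$, an intersecting family has at most $D$ members (Erdős–Ko–Rado). If its members have no common vertex, it has at most $D_0:=D-\binom{n-k-1}{k-1}+1$ members (Hilton–Milner [7]).
* There are at most $\binom nk^{\frac12\binom{2k}k}$ maximal intersecting families in $\binom{[n]}k$ [3].
* The expectation of a continuous convex function of the sum of a sample drawn without replacement is at most the corresponding expectation with replacement (Hoeffding [8, Theorem 4]).

**Types.** The following notation is used in Sections 5 and 6. Fix $m$. For $1\le v\le a_{k-1}+1$, put
$$V=\{v,\dots,n\},\qquad K=\{a_1,\dots,a_k\}\setminus V,\qquad j=k-|K|.$$
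The sets $K\cup e$ with $e\in\binom Vj$ form an interval in the lexicographic order. Let $\mathcal F_0$ consist of the sets preceding this interval. It is invariant under permutations of $V$, so all vertices of $V$ have the same degree $b$ in $\mathcal F_0$.

A family of size $m$ has *type $v$* if it equals
$$\mathcal F[G]:=\mathcal F_0\cup\{K\cup e:e\in G\}$$
for some $j$-uniform hypergraph ($j$-graph) $G$ on $V$. Then $g:=|G|$ is the position of $\{a_1,\dots,a_k\}\cap V$ in the lexicographic order on $\binom Vj$. Every family has type $1$. A family of type $a_{k-1}+1$ has $j=1$, so it is isomorphic to $\mathcal L(m)$.

## 3. Graphs: proof of Theorem 1

The following lemma is a sign-change argument in the spirit of Karlin and Novikoff [9].

**Lemma 6.** Let $A$ and $B$ be nonempty multisets of nonnegative integers, of equal size. Suppose no element of $A$ lies strictly between $\min B$ and $\max B$. Put $\sigma_r=\sum_{a\in A}\binom ar-\sum_{b\in B}\binom br$. If $r\ge1$ and $\sigma_r\ge0$, then $\sigma_{r+1}\ge0$.

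*Proof.* Interpolate linearly between the points $\big(\binom zr,\binom z{r+1}\big)$ for $z=r-1,r,\dots$. The successive slopes are $(z-r+1)/r$. This gives a nondecreasing convex function $\varphi$ with $\varphi\big(\binom zr\big)=\binom z{r+1}$ for all integers $z\ge0$.

Let $\psi$ be the affine function agreeing with $\varphi$ at $\binom{\min B}r$ and $\binom{\max B}r$. If these points coincide, take a supporting line of nonnegative slope. In both cases $\psi$ has slope $c\ge0$. We have $\varphi\ge\psi$ at the points $\binom ar$ with $a\in A$, and $\varphi\le\psi$ at the points $\binom br$ with $b\in B$. Hence $\sigma_{r+1}\ge c\sigma_r\ge0$. ∎

For $i<j$, the $ij$-shift replaces the neighbourhoods of $i$ and $j$ outside $\{i,j\}$ by their union and their intersection, respectively. It decreases neither the number of $t$-edge stars nor the number of triangles. It therefore suffices to compare $L=\mathcal L(m)$ with shifted graphs $G\ne L$.

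Put $\delta_t=I_t(L)-I_t(G)$. We claim that
$$\delta_t\ge0\ \Longrightarrow\ \delta_{t+1}\ge0\qquad(t\ge2). \tag{2}$$

Give the edge $ij$, where $i<j$, the coordinates $(x,y)=(i-1,j-2)$. Insert the edges of a shifted graph in lexicographic order. The edge $ij$ meets $y$ earlier edges at $i$ and $x$ earlier edges at $j$, and it completes $x$ triangles. Thus, summing over edges,
$$I_3=\sum\Big[\binom{x+1}2+\binom y2\Big],\qquad I_t=\sum\Big[\binom x{t-1}+\binom y{t-1}\Big]\quad(t\ge2,\ t\ne3).$$

Let $ij\in L\setminus G$ and $i'j'\in G\setminus L$. Then $ij$ precedes $i'j'$, so $i\le i'$. Since $G$ is shifted, we must have $j>j'$, and hence $i<i'$. In coordinates,
$$x<x'\le y'<y. \tag{3}$$

For $\eta\in\{0,1\}$, let $A$ be the multiset of all numbers $x+\eta$ and $y$ arising from $L\setminus G$. Define $B$ likewise from $G\setminus L$. By (3), Lemma 6 applies; denote the resulting differences by $\sigma_r^\eta$. Then
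$$\delta_2=\sigma^1_1,\qquad \delta_3=\sigma^1_2=\sigma^0_2+\sum_{L\setminus G} x-\sum_{G\setminus L} x'\le\sigma_2^0,\qquad\delta_t=\sigma^0_{t-1}\quad(t\ge4).$$
Now (2) follows from Lemma 6.

This proves (a) and the "if" part of (b). The "only if" part follows by letting $p\to0$.

For (c), let $s\ge2$ be least with $\delta_s\ge0$, and put $\lambda=p/(1-p)$. The difference $P_p(L)-P_p(G)$ has the sign of $\sum_{t\ge2}\delta_t\lambda^{t-s}$. By (2), this sum is nondecreasing in $\lambda$. ∎

## 4. The structure theorem: proof of Theorem 2

Let $\varepsilon=1/C$ be sufficiently small. The hypotheses give
$$m\le2\ell D,\qquad k\ell E\le\varepsilon D,\qquad k^2m/n\le2\varepsilon D.$$
Only the values $2\le t\le D$ need to be considered.

Suppose the main assertion fails, and take a counterexample $\mathcal F$ with $I_2(\mathcal F)$ as large as possible. Call a family $\mathcal F'$ of size $m$ an *improvement* if both of the following hold:

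* $I_t(\mathcal F')\ge I_t(\mathcal F)$ for all $t$, strictly for $t=2$;
* if some vertex is full in $\mathcal F'$ but not in $\mathcal F$, the inequality is strict for all $2\le t\le D$.

No improvement exists. Indeed, if $\mathcal F'$ has $\ell$ full vertices, it serves as $\mathcal F^*$. Otherwise the assertion holds for $\mathcal F'$ by the choice of $\mathcal F$, and $(\mathcal F')^*$ serves.

Let $R$ be the set of full vertices of $\mathcal F$, and let $r=|R|<\ell$. Let $\Delta$ be the largest degree outside $R$, and put $c=10^{-3}$.

### Step 1: $\Delta>cD$

Suppose $\Delta\le cD$. Let $\mathcal H$ be any nonempty subfamily of $\mathcal F\setminus\mathcal S_R$, with degrees $e_v\le\Delta$. Put $w(A)=\sum_{v\in A}e_v$ and $Q=\sum_v e_v^2$. The average of $w$ over $\mathcal H$ is $\bar w=Q/|\mathcal H|$.

For a uniformly random $k$-set, $w$ has mean $\mu=k^2|\mathcal H|/n\le cD$. Put $\sigma^2=kQ/n$, so that $\sigma^2\le\Delta\mu\le c^2D^2$. Comparison with sampling with replacement gives
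$$\mathbb E(w-\mu)^4\le\Delta^2\sigma^2+3\sigma^4\le4c^2D^2\sigma^2 .$$
Since $\binom nk\sigma^2=DQ$, Jensen's inequality gives
$$|\mathcal H|(\bar w-\mu)^4\le\sum_{A\in\mathcal H}(w(A)-\mu)^4\le4c^2D^3Q .$$
Hence $\bar w\le2\mu$ or $\bar w^3\le64c^2D^3$. In either case $\bar w\le0.04D$.

So some member of $\mathcal H$ meets at most $0.04D+krE\le(D-1)/10$ members of $\mathcal H\cup\mathcal S_R$. Starting from $\mathcal H=\mathcal F\setminus\mathcal S_R$, delete such members one at a time. There are at most $2(\ell-r)D$ deletions, so by (1),
$$I_t(\mathcal F)-I_t(\mathcal S_R)\le2(\ell-r)D\cdot10^{1-t}\binom{D-1}{t-1}\le0.4(\ell-r)\binom Dt .$$
On the other hand, for $i\le\ell$, counting subfamilies of the star at $i$ gives
$$I_t(\mathcal S_{[i]})-I_t(\mathcal S_{[i-1]})\ge\binom Dt-\binom{(i-1)E}t\ge\frac12\binom Dt.$$
Thus $\mathcal L(m)$ is an improvement, a contradiction.

### Step 2: a small cover

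Every $A\in\mathcal F$ satisfies
$$\sum_{v\in A}d_v>\Delta. \tag{4}$$
Suppose not, and let $z\notin R$ have degree $\Delta$. Then $z\notin A$. Replacing $A$ by a non-member through $z$ increases $I_t$ by at least $\binom\Delta{t-1}-\binom{\Delta-1}{t-1}=\binom{\Delta-1}{t-2}$. A new full vertex can arise only if $\Delta=D-1$, so this is an improvement.

Let $X=\{v:d_v\ge\Delta/2\}$ and $s=|X|$. Any $6000\ell$ vertices of $X$ would together meet at least $3\ell D-\binom{6000\ell}2E>m$ members. Hence $s<6000\ell$.

Let $v\notin X$ have the largest degree $\beta$ outside $X$. For a uniformly random $(k-1)$-subset $B$ of $[n]\setminus\{v\}$, put $T=\sum_{y\in B\setminus X}d_y$. Then $\mathbb ET\le2\varepsilon D\le\Delta/4$ and $\operatorname{Var}T\le2\varepsilon D\beta$. If $B\cup\{v\}\in\mathcal F$ and $B\cap X=\emptyset$, then $T>\Delta/2$ by (4). Chebyshev's inequality gives
$$\beta\le sE+D\cdot\frac{2\varepsilon D\beta}{(\Delta/4)^2}\le sE+\frac\beta2 .$$
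So $k\beta\le2ksE<\Delta$, and (4) implies $\mathcal F\subseteq\mathcal S_X$. Since $m\ge M_\ell$ and $r<\ell$, it follows that $s\ge\ell+1$.

Let $x$ be a vertex of $X$ with the smallest degree $d$, and put $W=4ksE$. As $d\ge cD/2$, we have $W\le d/8$. Call a set *simple* if it meets $X$ in exactly one vertex. At least $d-sE\ge d/2$ simple members of $\mathcal F$ contain $x$. Call the sets of $\mathcal S_X\setminus\mathcal F$ *missing*.

### Step 3: non-central families

Call an intersecting subfamily of $\mathcal S_X$ *central* if its members share a vertex of $X$, and *non-central* otherwise.

**Claim.** A simple set $A$ lies in at most $\binom W{t-1}$ non-central families of size $t$. For $t\ge3$, at most $\binom W{t-2}$ of these contain a prescribed second set.

Let $A\cap X=\{y\}$, and let $\mathcal N$ consist of the members of $\mathcal S_X$ meeting $A\setminus\{y\}$. Then $|\mathcal N|\le ksE$. A non-central family containing $A$ has a member $B$ avoiding $y$, and necessarily $B\in\mathcal N$. Every member of the family either lies in $\mathcal N$, or contains $y$ and meets $B$. So once $B$ is known, all members lie in a known collection of at most $W/2$ sets.

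Suppose that $h\ge1$ members are not prescribed. If a prescribed member can serve as $B$, there are at most $\binom{W/2}h$ families. Otherwise there are at most $\frac W2\binom{W/2-1}{h-1}=h\binom{W/2}h\le\binom Wh$. This proves the claim.

### Step 4: all missing sets are simple

Suppose a missing set $B$ has at least two vertices in $X$. Choose $y\ne x$ of largest degree in $B\cap X$. Replace a simple member through $x$ by $B$.

The deletion destroys at most $\binom{d-1}{t-1}+\binom W{t-1}$ intersecting $t$-families. The addition creates at least $\binom{d_y}{t-1}+\binom{d-1}{t-1}-\binom E{t-1}$, counting the stars at $y$ and at one other vertex of $B\cap X$. By (1), the net gain is at least $\frac34\binom{d_y}{t-1}$. A new full vertex can arise only if $d_y=D-1$. So this is an improvement, a contradiction.

### Step 5: concentrating the missing sets

For $v\in X$ put $u_v=D-d_v$. Let $u=u_x$, which is the largest of these numbers, and let $U=\sum_{v\in X\setminus\{x\}}u_v$. Since $s-1\ge\ell>r$, we have $U\ge1$ and $u\ge1$. Put $a=\lfloor d/2\rfloor$.

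**Case 1: $U\ge a$.** Delete $a$ simple members through $x$. This lowers $I_t$ by at most
$$\sum_{i=1}^a\binom{d-i}{t-1}+a\binom W{t-1}\le\Big(\sum_{i=1}^a\Big(1-\frac id\Big)+\frac a8\Big)\binom d{t-1}\le\frac78a\binom d{t-1}.$$
Now add $a$ missing sets avoiding $x$. Each addition gains at least $\binom{d'}{t-1}$, where $d'\ge d$ is the current degree of its vertex in $X$. So the loss is at most $7/8$ of the gain. The gain is positive for $t=2$, and for all $t\le D$ if a vertex becomes full. This is an improvement, a contradiction.

**Case 2: $U<a$.** Form $\mathcal F^*$ by adding all $U$ missing sets avoiding $x$ and then deleting $U$ simple members through $x$. It has $s-1\ge\ell$ full vertices.

First let $t=2$. For any family $\mathcal M$ of simple sets, symmetry gives
$$I_2(\mathcal S_X\setminus\mathcal M)=I_2(\mathcal S_X)-\nu_0|\mathcal M|+I_2(\mathcal M),$$
where $\nu_0$ does not depend on $\mathcal M$. Since $\mathcal S_X\setminus\mathcal F^*$ is intersecting, $I_2(\mathcal F^*)\ge I_2(\mathcal F)$.

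Now let $3\le t\le D$. Only simple sets have been moved. By inclusion–exclusion, the change $\Gamma$ in the number of central families therefore equals the change in $\sum_{v\in X}\binom{D-u_v}t$.

Merge the deficits $u_v$ into that of $x$ one at a time. Merging deficits $y$ and $z$ increases this sum by
$$\binom{D-y-z}t+\binom Dt-\binom{D-y}t-\binom{D-z}t=\sum_{i=0}^{y-1}\sum_{j=0}^{z-1}\binom{D-2-i-j}{t-2}.$$
Over all merges, the number of summands is
$$\sum_{\{v,w\}\subseteq X}u_vu_w=\frac12\sum_{v\in X}u_v(u+U-u_v)\ge\frac12U(u+U).$$
Each summand is at least $\binom{d-U}{t-2}\ge4\binom W{t-2}$, and one of them is $\binom{D-2}{t-2}>0$. Therefore
$$\Gamma>0\qquad\text{and}\qquad\Gamma\ge2U(u+U)\binom W{t-2}.$$

By symmetry, every simple set lies in the same number $\nu$ of non-central $t$-subfamilies of $\mathcal S_X$. For each added set, at least $\nu-(u+U)\binom W{t-2}$ of these contain no other missing set, by the Claim. The deletions destroy at most $U\nu$ non-central families. So the number of non-central families falls by at most $U(u+U)\binom W{t-2}\le\Gamma/2$.

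Hence $I_t(\mathcal F^*)>I_t(\mathcal F)$, and $\mathcal F$ is not a counterexample. This proves the main assertion, and (a) follows.

For (b), it now suffices to consider families containing $\mathcal S_{[\ell]}$. Every $k$-set outside $\mathcal S_{[\ell]}$ meets the same number of its members. So $I_2$ is largest when the additional sets pairwise intersect, as they do in $\mathcal L(m)$. ∎

## 5. Exact results for all $p$: proof of Theorem 3

For a $j$-graph $G$, put $S_h(G)=\sum_y\binom{d_G(y)}h$.

**Lemma 7.** For each $j\ge2$, the following holds for all sufficiently small $\varepsilon>0$. Let $G$ be a $j$-graph with $N$ vertices and $g$ edges. Let $D',E',M'_r$ be the analogues of $D,E,M_r$ for $(N,j)$, and let $\Lambda=\min(g,D')$. Suppose that
$$gE'\le\varepsilon\Lambda^2\qquad\text{and}\qquad0<g-M'_r\le D'/10\ \text{ for some }r\ge0. \tag{5}$$
If $G$ has maximum degree $\Delta<\Lambda$, then some $j$-graph $G'\ne G$ with the same vertex set and size satisfies
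$$S_h(G')\ge S_h(G)\quad(h\ge2),\qquad S_2(G')-S_2(G)\ge\varepsilon\Lambda|G\setminus G'|.$$

*Proof.* Note that (5) implies $\Lambda\ge1/\varepsilon$. If $\Delta\le\Lambda/(4j)$, then (1) gives
$$S_h(G)\le\frac{jg\Delta}{\Lambda^2}\binom\Lambda h\le\frac g{4\Lambda}\binom\Lambda h.$$
The lexicographic $j$-graph has at least $\lfloor g/\Lambda\rfloor\ge g/(2\Lambda)$ vertices of degree $\Lambda$, so it serves as $G'$. Assume from now on that $\Delta>\Lambda/(4j)$.

If the degrees on some edge sum to at most $\Delta/2$, replace that edge by a non-edge through a vertex of degree $\Delta$. This increases $S_h$ by at least $\frac12\binom\Delta{h-1}$, which suffices.

Otherwise $X=\{y:d_G(y)\ge\Delta/(2j)\}$ meets every edge. Its size $s$ is at least $2$, because $\Delta<g$. Also $s\le8j^3g/\Lambda$, so (5) gives $sE'\le\Delta/(100j)$. Vertices outside $X$ have degree at most $sE'$.

Let $x\in X$ have the smallest degree $d$. At least $d-sE'>0$ edges meet $X$ only in $x$. The degrees on such an edge sum to more than $\Delta/2$, so $d\ge0.49\Delta$. Let $U$ be the number of non-edges meeting $X\setminus\{x\}$, and put $a=\lfloor d/2\rfloor$.

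Suppose that $U<a$. Then $\Delta\ge D'-U>D'/2$, and
$$M'_s\ge g\ge M'_{s-1}-U+d-sE'\ge M'_{s-1}+0.48d>M'_{s-1}+D'/10.$$
With (5), this gives $M'_{s-1}<M'_r<M'_s$, which is impossible.

So $U\ge a$. Delete $a$ edges meeting $X$ only in $x$, and add $a$ of the $U$ non-edges. The deletions lower $S_h$ by at most
$$\sum_{i=1}^a\binom{d-i}{h-1}+aj\binom{sE'}{h-1}\le0.8a\binom d{h-1}.$$
The additions raise it by at least $a\binom d{h-1}$. This gives the required $G'$. ∎

Now assume the hypotheses of Theorem 3, with $C$ large in terms of $k$. Implied constants below do not depend on $C$. Consider families of type $v$, where $a_1\le v\le a_{k-1}$. We have
$$b\ge(a_1-1)\binom{n-a_1}{k-2}\ge\frac{a_1E}2,\qquad g\le m-M_{a_1-1}\le(a_2-a_1)E\le b.$$
In particular, vertices of $V$ have degree at most $2b$ in $\mathcal F[G]$.

**Lemma 8.** If $|G|=|G'|=g$ and $t\ge3$, then, uniformly in $t$,
$$I_t(\mathcal F[G'])-I_t(\mathcal F[G])=\sum_{h=2}^t\binom b{t-h}\big(S_h(G')-S_h(G)\big)+O_k\Big(\frac g{a_1}\,|G\setminus G'|\binom b{t-2}\Big).$$

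*Proof.* Call the members of $\mathcal F[G]\setminus\mathcal F_0$ *new*. By symmetry, the number of intersecting $t$-subfamilies with at most one new member depends only on $g$. The same is true of those with at least two new members in which every member meets $K$, since their new members can be chosen arbitrarily.

For an intersecting $t$-subfamily $\mathcal G$ with at least two new members, put
$$\omega(\mathcal G)=\mathbf 1[\text{some member is disjoint from }K]-\Big|V\cap\bigcap\mathcal G\Big|.$$
Counting the common vertices in $V$ gives
$$I_t(\mathcal F[G])=\text{const}+\sum_{h=2}^t\binom b{t-h}S_h(G)+\sum_{\mathcal G}\omega(\mathcal G).$$
We have $|\omega|\le k$, and subfamilies common to $\mathcal F[G]$ and $\mathcal F[G']$ cancel. So it suffices to show that two given new members $A,A'$ lie in $O_k\big(\binom b{t-2}/a_1\big)$ families with $\omega\ne0$.

Put $\tau=t-2$ and $W=k^2E$. Then $W/b=O_k(1/a_1)$ and $W+k\le b/2$.

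Suppose first that $\omega(\mathcal G)\ne0$ and $\mathcal G$ has a common vertex in $V$. Then either it has two such vertices, or all its members meet $K$. In both cases every member has at least two points in $A$. There are at most $\binom W\tau\le\frac Wb\binom b\tau$ such families.

In the remaining case, some member is disjoint from $K$ and $\bigcap\mathcal G=\emptyset$. Choose further members $B_1,\dots,B_i$, with $B_1\cap K=\emptyset$, so that each strictly shrinks the running intersection $A\cap A'\cap B_1\cap\cdots$. Stop when this intersection is empty. Then $1\le i\le\min(k,\tau)$. Each of $B_1,\dots,B_{i-1}$ meets $A\cap V$, so there are at most $2kb$ choices for each.

For any nonempty family $\mathcal H$ of $k$-sets, at most $W$ $k$-sets meet every member of $\mathcal H$ and avoid $\bigcap\mathcal H$. Indeed, such a set contains a point $y$ of a fixed member, and also a point of a chosen member avoiding $y$. Hence there are at most $W$ choices for $B_i$, and at most $\binom W{\tau-i}$ for the rest of $\mathcal G$.

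The last quantity vanishes unless $\tau\le W+k\le b/2$. In that case $\binom b{\tau-i}\le(2\tau/b)^i\binom b\tau$, and so
$$(2kb)^{i-1}W\binom W{\tau-i}\le(4k\tau)^i\,2^{-(\tau-i)}\,\frac Wb\binom b\tau=O_k\Big(\frac Wb\binom b\tau\Big).$$
Summing over $i\le k$ completes the proof. ∎

*Proof of Theorem 3.* Apply Theorem 2 with $\ell=a_1-1$. It settles $t=2$, and it allows us to start from a family of type $a_1$. We show how to pass from type $v$ to type $v+1$ for $a_1\le v\le a_{k-1}$.

Choose $i\le k-1$ with $a_{i-1}<v\le a_i$. We check (5) for $N=|V|$. Since $a_k\le2n/C$, we have $D'\ge nE'/(2k)$. Put $r=a_i-v$. Then $g-M'_r$ counts the edges of the lexicographic $j$-graph whose least element is $a_i$. Hence
$$0<g-M'_r\le(a_{i+1}-a_i)E'\le D'/10.$$
For the other condition there are two cases.

* If $v=a_i$, then $\Lambda=g\ge(a_{i+1}-a_i-1)\binom{n-a_{i+1}}{j-2}\ge CE'/2$.
* If $v<a_i$, then $i\ge2$, $\Lambda=D'$ and $g\le(a_i-a_{i-1})D'\le a_1D'/C$.

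In both cases $gE'\le\varepsilon\Lambda^2$ and $g/a_1\le\Lambda/C$.

Suppose $G$ has no vertex of degree $\Lambda$, and take $G'$ from Lemma 7. By Lemma 8, passing to $G'$ increases $I_t$, for each $t\ge3$, by at least
$$\big(\varepsilon-O_k(1/C)\big)\,\Lambda\,|G\setminus G'|\binom b{t-2}.$$
This is nonnegative, and it is positive for $t=3$. After finitely many such steps, $G$ has a vertex of degree $\Lambda$. Relabel $V$ so that this vertex is $v$. If $v<a_i$, then $G$ contains the full star at $v$. If $v=a_i$, then all edges of $G$ contain $v$. Either way, the family has type $v+1$.

We end with a copy of $\mathcal L(m)$. No $I_t$ with $t\ge3$ has decreased, and every step other than a relabelling has strictly increased $I_3$. This proves optimality and uniqueness. ∎

## 6. Larger $p$: proofs of Theorem 4 and Proposition 5

Fix $k\ge3$ and let $n$ be large. Put
$$\rho=1-p,\qquad q=1/\rho\ge e^p,\qquad\Phi(\mathcal F)=\sum_vq^{d_v}.$$
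The quantity $q^mP_p(\mathcal F)$ is the sum of $(q-1)^{|\mathcal G|}$ over all intersecting $\mathcal G\subseteq\mathcal F$. By the Bonferroni inequalities, the subfamilies of stars contribute between $\Phi-\binom n2q^E$ and $\Phi$. Every other $\mathcal G$ lies in one of $n^{O_k(1)}$ maximal intersecting families of size at most $D_0$. This is the counting method of [3]. Since $E\le D_0$, there is $\kappa=\kappa(k)$ with
$$|q^mP_p(\mathcal F)-\Phi(\mathcal F)|\le n^\kappa q^{D_0}. \tag{6}$$

**Lemma 9.** Let $M_\ell\le m\le M_{\ell+1}$, where $k+1\le\ell\le n-k$ and $p\ell\ge1$. Let $pn$ be sufficiently large in terms of $k$. If $\mathcal F$ is $p$-optimal and has minimum degree $\delta$, then every family $\mathcal F'$ of size $m$ satisfies
$$\Phi(\mathcal F')<\Phi(\mathcal F)+p^2q^\delta .$$

*Proof.* By (6), $\Phi(\mathcal F')\le\Phi(\mathcal F)+2n^\kappa q^{D_0}$. Since $p\ge1/n$, it suffices to show that $q^{\delta-D_0}\ge e^{\Omega_k(n)}$.

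We have $\Phi(\mathcal L(m))\ge\ell q^D$, $D_0\le D/2$ and $q^{D/2}\ge e^{\Omega_k(n)}$. Hence
$$\sum_{v:\,d_v>D/2}q^{d_v-D}\ge\ell-\tfrac12 .$$
This sum has at most $2km/D\le4k\ell$ terms, each at most $1$. Label the vertices so that $d_1\ge\dots\ge d_n$. For $h\le\ell$ we obtain $q^{d_h-D}\ge(\ell-h+1)/(8k\ell)$. Therefore
$$\prod_{h\le\ell}q^{d_h-D}\ge\frac{\ell!}{(8k\ell)^\ell}\ge(8ek)^{-\ell}.$$

Counting the sets that contain $n$ and meet $[\ell]$ gives
$$\delta\ge D-\binom{n-\ell-1}{k-1}-\sum_{h\le\ell}(D-d_h).$$
By (1), for some $c=c(k)>0$,
$$D-\binom{n-\ell-1}{k-1}-D_0\ge\frac{\ell-k}{n-k-1}\binom{n-k-1}{k-1}-1\ge c\ell n.$$
So $q^{\delta-D_0}\ge e^{cp\ell n}(8ek)^{-\ell}\ge e^{cp\ell n/2}\ge e^{cn/2}$. ∎

### Proof of Theorem 4(a)

Let $\mathcal F$ be $p$-optimal, labelled so that $d_1\ge\dots\ge d_n$, and suppose $\mathcal F\ne\mathcal L(m)$. Here $q\ge2$, and Lemma 9 applies.

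As in Daykin's compression proof of the Kruskal–Katona theorem, choose $A<B$ with $A\notin\mathcal F$, $B\in\mathcal F$ and $j=|A\setminus B|$ minimal. Let $x=\min(A\triangle B)$, so $x\in A$. Replacing $B$ by $A$ increases $\Phi$ by
$$(q-1)\Big(\sum_{y\in A\setminus B}q^{d_y}-\sum_{y\in B\setminus A}q^{d_y-1}\Big).$$
If $j=1$, this is at least $(q-1)^2q^{\delta-1}\ge p^2q^\delta$, contradicting Lemma 9. If $j\ge2$, we show that
$$\sum_{y\in B\setminus A}q^{d_y-1}\le q^{d_x}. \tag{7}$$
The increase is then at least $(q-1)q^\delta$, which is again a contradiction.

For $j=2$, (7) follows from $q\ge2$ and the ordering of the degrees.

Let $j\ge3$. By minimality, $\mathcal F$ is shifted. Consider the $k$-sets $F\ne A,B$ with $A\cap B\subseteq F\subseteq A\cup B$. If $x\in F$, then $F<B$, and minimality gives $F\in\mathcal F$. If $x\notin F$, then $A<F$, and minimality gives $F\notin\mathcal F$.

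Let $y\in B\setminus A$. As $\mathcal F$ is shifted, $d_x-d_y$ counts the members that contain $x$, avoid $y$, and leave $\mathcal F$ when $x$ is replaced by $y$. The sets just considered show that $d_x-d_y\ge\binom{2j-2}{j-1}-2\ge j$. This implies (7). ∎

### Proof of Theorem 4(b)

For a $j$-graph $H$ with degrees $e_y$, put $\Psi(H)=\sum_y(1-\rho^{e_y})$. For a family $\mathcal F[G]$ of a given type, let $H=\binom Vj\setminus G$ and $D'=\binom{|V|-1}{j-1}$. Then
$$\Phi(\mathcal F[G])=\text{const}-q^{\,b+D'}\,\Psi(H), \tag{8}$$
where the constant is the same for all $G$ of size $g$.

**Lemma 10.** Let $2\le j\le k$, $J=\lceil2k/p\rceil$ and $s\ge100J$. Let $H$ be a $j$-graph on at least $s+1$ vertices, with maximum degree $\Delta$ and $u$ edges, where
$$\binom sj+6J\le u\le\binom{s+1}j-\binom{s-1}{j-2}-3J. \tag{9}$$
Suppose that $\Psi(H')>\Psi(H)-p^2\rho^\Delta$ for every $j$-graph $H'$ with the same vertex set and size. Then $\binom Yj\subseteq H\subseteq\binom{Y\cup\{z\}}j$ for some $s$-set $Y$ and some vertex $z\notin Y$.

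*Proof.* Since $2k\le pJ\le3k$, we have $q^J-1\ge(k+1)pJ$ and $\rho^J\le1/(2k)$. Raising a degree from $e$ to $e+1$ raises $\Psi$ by $p\rho^e$. We first note:

$(*)$ If $e_y>0$, then no non-edge has all its vertices of degree at least $e_y+J$.

Otherwise, add that non-edge and delete an edge at $y$. This lowers $\Psi$ by at least $p\rho^{e_y}(q-\frac12)\ge p^2\rho^\Delta$, a contradiction.

Call a vertex *low* if its degree is less than $J$, and *high* otherwise. By concavity, a low vertex $y$ contributes at least $e_y/(2J)$ to $\Psi$. Let $U$ be the number of edges containing a low vertex. Comparison with a $j$-graph supported on $s+1$ vertices gives $\Psi(H)\le s+2$. Hence $U\le2J(s+2)\le u/2$, and by (1) there are at least $s/2$ high vertices. Let $z$ be a high vertex of smallest degree, and let $Y$ consist of the other high vertices. Then $|Y|\ge49J$.

*The set $Y$ contains fewer than $J$ non-edges.* Otherwise, add $J$ of them and delete $J$ edges at $z$. This lowers $\Psi$ by at least $\rho^{e_z}(q^J-1-kpJ)\ge pJ\rho^\Delta$, a contradiction. In particular, every vertex of $Y$ lies in at least $40J$ edges inside $Y$.

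*We have $U<4J$.* Otherwise, greedily choose a set $T$ of low vertices meeting between $4J$ and $5J$ edges. Deleting these edges lowers $\Psi$ by at least $2$. Add the same number of edges, each consisting of one fixed vertex of $T$ and $j-1$ vertices of $Y$. This raises $\Psi$ by at most $1+5kpJ\rho^{40J}<3/2$. The net decrease exceeds $1/2>p^2\rho^\Delta$, a contradiction.

It follows that $\binom{|Y|}j-J<u<\binom{|Y|+1}j+4J$, so (9) forces $|Y|=s$. Then $e_z\ge u-\binom sj-U>2J$. The set $Y\cup\{z\}$ contains a non-edge, so $(*)$ shows that all low vertices are isolated.

Finally, consider the non-edges inside $Y\cup\{z\}$. By (9), more than $\binom{s-1}{j-2}+2J$ of them contain $z$. Fewer than $\binom{s-1}{j-2}+J$ contain any given $y\in Y$. Thus $e_y\ge e_z+J$ for all $y\in Y$, and $(*)$ shows that $Y$ contains no non-edge. ∎

Now let $\mathcal F$ be $p$-optimal, and assume condition (b) with $C$ large. Lemma 9 applies with $\ell=a_1-1$.

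Suppose that $\mathcal F$ has type $a_{i-1}+1$, where $1\le i\le k-1$; this is true for $i=1$. Let $H$ be as in (8), with maximum degree $\Delta$. Since $\delta\le b+D'-\Delta$, Lemma 9 and (8) show that $H$ satisfies the hypothesis on $\Psi$ in Lemma 10.

Put $s=n-a_i$. The number $u=|H|$ counts the $j$-subsets of $V$ that come after $\{a_i,\dots,a_k\}$. Hence $u\ge\binom sj+n-a_k$. Next, $\binom{s+1}j-u$ counts the $j$-sets with least element $a_i$ that do not come after $\{a_i,\dots,a_k\}$. Sorting them by their second element gives
$$\binom{s+1}j-u\ge\binom{s-1}{j-2}+a_{i+1}-a_i-1.$$
Since $J\le3k/p$, the gap conditions give (9) and $s\ge100J$.

Apply Lemma 10, and relabel $V$ so that $z=a_i$ and $Y=\{a_i+1,\dots,n\}$. Then $\mathcal F$ has type $a_i+1$. After $k-1$ steps we conclude that $\mathcal F$ is isomorphic to $\mathcal L(m)$. ∎

### Proof of Proposition 5

Let $\theta>0$ be small in terms of $\gamma$. There are $\Omega_{k,\gamma}(n^k)$ values of $m$ with
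$$n/4\le a_1,\qquad a_{k-2}\le n/2,\qquad\theta n\le n-a_{k-1}\le2\theta n .$$
For such $m$, consider families of type $a_{k-2}+1$. In (8), $H$ is then a graph with $N\ge n/2$ vertices and $u=\Theta(n^2)$ edges.

For $\mathcal L(m)$, the graph $H$ has maximum degree at most $2\theta n$. Using $1-\rho^e\ge pe(1-pe)$, we get $\Psi(H)\ge2pu(1-2\theta\gamma)$.

Let $H'$ be the lexicographic graph on $V$ with $u$ edges. It has at least $\lfloor u/N\rfloor$ vertices of degree $N-1$. Each of these contributes at most $(1-\xi)p(N-1)$ to $\Psi$, for some $\xi=\xi(\gamma)>0$. Any other vertex of degree $e$ contributes at most $pe$. So $\Psi(H')\le2pu(1-\xi/4)$ for large $n$.

For small $\theta$ we thus have $\Psi(H)-\Psi(H')=\Omega(n)$. By (8), replacing $H$ by $H'$ increases $\Phi$ by at least $q^b$. Here $b=\Omega(n^{k-1})$ and $D_0=O(n^{k-2})$, so $q^b>2n^\kappa q^{D_0}$. By (6), $\mathcal L(m)$ is not $p$-optimal. ∎

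## References

1. B. Ábrego, S. Fernández-Merchant, M. Neubauer and W. Watkins, Sum of squares of degrees in a graph, *J. Inequal. Pure Appl. Math.* 10 (2009).
2. R. Ahlswede and G. O. H. Katona, Graphs with maximal number of adjacent pairs of edges, *Acta Math. Acad. Sci. Hungar.* 32 (1978), 97–120.
3. J. Balogh, S. Das, M. Delcourt, H. Liu and M. Sharifzadeh, Intersecting families of discrete structures are typically trivial, *J. Combin. Theory Ser. A* 132 (2015), 224–245.
4. J. Balogh, S. Das, H. Liu, M. Sharifzadeh and T. Tran, Structure and supersaturation for intersecting families, *Electron. J. Combin.* 26(2) (2019), P2.34.
5. S. Das, W. Gan and B. Sudakov, The minimum number of disjoint pairs in set systems and related problems, *Combinatorica* 36 (2016), 623–660.
6. S. Das and B. Sudakov, Most probably intersecting hypergraphs, *Electron. J. Combin.* 22(1) (2015), P1.80; arXiv:1312.0840.
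7. A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, *Quart. J. Math. Oxford* 18 (1967), 369–384.
8. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
9. S. Karlin and A. Novikoff, Generalized convex inequalities, *Pacific J. Math.* 13 (1963), 1251–1279.
10. G. O. H. Katona, G. Y. Katona and Z. Katona, Most probably intersecting families of subsets, *Combin. Probab. Comput.* 21 (2012), 219–227.
11. C. Reiher and S. Wagner, Maximum star densities, *Studia Sci. Math. Hungar.* 55 (2018); arXiv:1708.01822.
12. P. A. Russell and M. Walters, Probably intersecting families are not nested, *Combin. Probab. Comput.* 22 (2013), 146–160.
13. J. Zeng, Uniform asymptotics for the Kleitman–West problem, arXiv:2611.05162 (2026).
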